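# The decidability border of the μ-calculus on data words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly through which modalities a least fixpoint may recur if the μ-calculus on data words is to remain decidable. The decidable side contains the ν-fragment and the whole bounded-reversal fragment, with arbitrary fixpoint alternation, on infinite data words. For this we prove that emptiness of generalized data automata is decidable, a problem left open by Colcombet and Manuel in 2014. The main new tool is an algorithm for membership in orbit-finitely generated cones over (ℚ,<). We also show that the ν-fragment is strictly weaker than data automata.

## 1. Introduction

### The logic

A *data word* is a finite or infinite sequence of positions 1, 2, …, each carrying a letter from a finite alphabet and a datum from an infinite set. A *class* is a maximal set of positions with the same datum. Put succ_g(i) = i+1, and let succ_c(i) be the next position in the class of i.

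The basic predicates are the letters, firstᵍ and lastᵍ (ends of the word), firstᶜ and lastᶜ (ends of a class), 𝒮 (succ_c(i) = i+1) and 𝒫 (succ_c(i−1) = i). The μ-calculus of [3] is built from these predicates, their negations, variables, ∧, ∨, μ, ν and four modalities. The modalities Xᵍ, Xᶜ move along succ_g, succ_c, and Yᵍ, Yᶜ move along their inverses. A modality is false when the required neighbour does not exist. Sentences are evaluated at position 1. They are effectively closed under negation.

The *ν-fragment* has no μ. The *bounded-reversal fragment* BR is the closure under capture-free substitution of the formulas over {Xᵍ,Xᶜ} and the formulas over {Yᵍ,Yᶜ}. The fragment BMA is defined likewise from {Xᵍ,Yᵍ} and {Xᶜ,Yᶜ}.

A *data automaton* [1] guesses a labelling of the positions by a finite alphabet. It checks one regular condition on the whole sequence of labels, letters and values of 𝒮 and 𝒫, and another on the sequence of labels in each class. On infinite sequences, "regular" means ω-regular.

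A *generalized data automaton* (GDA), following [4], also checks an ω-regular condition on *every infinite forward path*, that is, every path of succ_g and succ_c edges. This condition reads the labels and edge types along the path.

### Previous results

Colcombet and Manuel [3] proved that satisfiability is undecidable, using a least fixpoint that recurs through three modalities. By translation to data automata, they proved decidability for the ν-fragment and BMA, and for BR on *finite* words.

On infinite words, their sequel [4] decides the subclass of Büchi GDA, and through it the *alternation-free* part of BR. It leaves emptiness of GDA open.

Their paper [5] separates BMA from BR. Whether the ν-fragment is strictly weaker than data automata is asked in [3], and this inclusion is still listed as non-strict in [5]. I know of no later progress on either open question.

### New results

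The *graph* of a sentence is its syntax tree, directed away from the root, with an extra edge from each variable occurrence to its binder. A *loop* of a μ-binder m is a nonempty path from m to m inside the subtree of m. Let Mod(m) be the set of modalities on the loops of m.

For a family 𝓕 of sets of modalities, let L(𝓕) consist of the sentences in which, for every μ-binder m, the set Mod(m) is contained in a member of 𝓕. Greatest fixpoints and fixpoint alternation are unrestricted. Call {Xᵍ,Yᶜ} and {Xᶜ,Yᵍ} the *crossing pairs*.

**Theorem 1 (dichotomy).** The following holds both on finite and on infinite data words.

- (a) If no member of 𝓕 contains a crossing pair, satisfiability for L(𝓕) is decidable and Ackermann-complete.
- (b) Otherwise it is undecidable, even for sentences with a single μ-binder.

Call a sentence *uncrossed* if no Mod(m) contains a crossing pair. Equivalently, each Mod(m) lies in one of

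{Xᵍ,Xᶜ}, {Yᵍ,Yᶜ}, {Xᵍ,Yᵍ}, {Xᶜ,Yᶜ}.

Capture-free substitution creates no new loops, so the ν-fragment, BR and BMA are all uncrossed. As BR is closed under negation, satisfiability, validity and equivalence are decidable for all of BR on infinite words.

On finite words, part (a) is a routine extension of [3]. On infinite words it rests on the next theorem.

**Theorem 2.** Emptiness of generalized data automata is decidable in Ackermann time.

The proof uses a result of independent interest, whose terms are defined in Section 4.

**Theorem 3.** Over the ordered atoms (ℚ,<), it is decidable in elementary time whether a finite vector is a nonnegative rational combination of members of an orbit-finite set of finite vectors.

This was known when each coordinate is indexed by a single ordered atom [11], and for unordered atoms [8]. The version without sign constraints was also known [9, 19].

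Finally we answer the expressiveness question, and show that Theorem 1 reaches languages beyond data automata and alternation-free formulas.

**Theorem 4.**

- (a) On finite and on infinite words, some data automaton recognizes a language that is not definable in the full μ-calculus. Hence the ν-fragment is strictly weaker than data automata.
- (b) Some BR sentence defines a language of infinite words that no data automaton recognizes and no alternation-free sentence defines.

Section 2 reduces Theorems 1(a) and 2 to a question about Petri nets whose tokens carry ordinals. Section 3 reduces that question to finding a closed walk in an orbit-finite graph. Sections 4 and 5 solve this problem. Sections 6 and 7 prove the lower bounds and Theorem 4.

## 2. From formulas to ranked nets

### Annotations

Fix a sentence φ. An *annotation* of a word assigns to each position i a set Z_i of nodes of φ, and chooses one child of each disjunction in Z_i. Its graph has the vertices (i,n) with n ∈ Z_i. The edges from (i,n) lead to:

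- the chosen child at position i, if n is a disjunction;
- the child at the appropriate neighbour of i, if n is a modality;
- all successors of n in the graph of φ, at position i, otherwise.

We require that these neighbours and target vertices exist, that the root is in Z_1, and that all literals in Z_i are true at i.

For a μ-binder m, an *m-path* is an infinite path that starts at some (i,m), stays in the subtree of m, and visits m infinitely often. It uses only modalities from Mod(m). An annotation is *winning* if it has no m-path for any m.

A word satisfies φ if and only if it has a winning annotation. This is the usual evaluation game together with positional determinacy of parity games [7]. The annotation records a positional strategy and the game positions reachable under it.

**Lemma 5.** Every uncrossed sentence is effectively equivalent to a data automaton on finite words, and to a GDA on infinite words.

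*Proof.* The automaton guesses an annotation and checks the local requirements. It excludes m-paths for each m as follows.

Suppose Mod(m) lies in {Xᵍ,Yᵍ} or in {Xᶜ,Yᶜ}. An m-path exists exactly when there is a nonempty set Y of positions such that from each (i,m), i ∈ Y, a nonempty path in the subtree of m leads to some (j,m), j ∈ Y. This is a monadic second-order property of the global sequence of labels, respectively of the sequence of labels of some class. By Büchi's theorem its negation is a regular condition.

Suppose Mod(m) ⊆ {Yᵍ,Yᶜ}, or the word is finite and Mod(m) ⊆ {Xᵍ,Xᶜ}. Then an m-path eventually stays at one position. Such paths are excluded by a condition on single labels.

Finally, suppose the word is infinite and Mod(m) ⊆ {Xᵍ,Xᶜ}. Eventually stationary m-paths are excluded as before. Any other m-path follows an infinite forward path of the word, and a Büchi automaton reading that forward path can guess it. We impose the complementary ω-regular condition on all forward paths. ∎

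### Ranked nets

A *ranked net* has a finite set Π of places, a finite index set K, an initial marking M₀ ∈ ℕ^Π, and finitely many rules. A *token* p(a) consists of a place p and a K-tuple a of *ranks*, taken from a linear order.

A rule lists input places and output places, and has constraints of the forms

(coordinate of an output) ≤ (coordinate of an input),

(coordinate of an output) < (coordinate of an input).

These are size-change constraints in the sense of [15]. An *instance* of a rule is a choice of input and output tokens satisfying the constraints. Lowering the ranks of the outputs of an instance gives another instance.

A *configuration* is a finite multiset of tokens. Firing an instance consumes its inputs and produces its outputs. Forgetting ranks gives the *underlying Petri net*, and turns a configuration into its *marking*.

A *fair run* is an infinite run with ordinal ranks that starts in a configuration with marking M₀ and eventually consumes every individual token.

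**Lemma 6.** From a GDA one can compute finitely many ranked nets such that the GDA is nonempty if and only if one of them has a fair run.

*Proof.* **Step 1: a normal form.** We construct a finite set Γ of colours, each declaring a letter and truth values for the other basic predicates. We also construct a finite set K, some of whose elements are *bad*, and relations T_d ⊆ Γ² and R_d(γ) ⊆ K² for d ∈ {g,c} and γ ∈ Γ. A word will be accepted exactly when it has a colouring γ₁γ₂… such that:

- (A1) All declarations are true, and (γ_i,γ_j) ∈ T_d whenever j = succ_d(i).
- (A2) In the graph with edges (i,k) → (succ_d(i),k′) for (k,k′) ∈ R_d(γ_i), no path visits bad elements infinitely often.

A colour records the label and the transitions taken by the global and class automata. It also records whether the class is guessed to be finite. A class guessed finite has no Büchi-accepting position, and a class guessed infinite has no last position. Everything except the Büchi conditions and the path condition is then of the form (A1).

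For the Büchi condition along d-edges, add a bad element k, and put (k,k) in R_d(γ) when γ is not accepting.

For the path condition, take a nondeterministic Büchi automaton for its complement. Add its states to K, the accepting ones being bad. Each colour records a set Z of these states containing the initial ones. The relation T_d requires the set at succ_d(i) to contain all successors of the set at i, on reading the label of i and the edge type d. Put the corresponding transitions leaving Z into R_d(γ).

An accepting run of this automaton on a forward path violates (A2). Conversely, when the sets Z are least possible, any violating path through these states extends backwards to such a run. This establishes the normal form.

**Step 2: ranks.** Let C_d(γ;a,a′) denote the constraints a′(k′) ≤ a(k) for all (k,k′) ∈ R_d(γ), strict when k′ is bad. We claim that (A2) holds if and only if there are tuples a_i of ordinals satisfying C_d(γ_i;a_i,a_j) whenever j = succ_d(i).

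Such tuples clearly imply (A2). Conversely, under (A2) the relation "a nonempty path leads from u to v, and v is bad" has no infinite chain. Its ordinal rank function gives the required tuples.

**Step 3: the net.** Discard the colours that declare lastᵍ, or both 𝒮 and lastᶜ, or both 𝒫 and firstᶜ. The places are cur_γ and wait_γ for γ ∈ Γ. The initial marking is one token in cur_γ, where γ declares firstᵍ and firstᶜ. We get one net for each such γ.

Take (γ,γ′) ∈ T_g such that γ′ does not declare firstᵍ, and γ declares 𝒮 exactly when γ′ declares 𝒫. The corresponding rules consume cur_γ(a) and produce cur_γ′(a′), subject to C_g(γ;a,a′). In addition:

- If γ declares 𝒮, we require (γ,γ′) ∈ T_c and C_c(γ;a,a′).
- If γ declares neither 𝒮 nor lastᶜ, the rule also produces wait_γ(a″), with a″ ≤ a coordinatewise.
- If γ′ declares neither 𝒫 nor firstᶜ, the rule also consumes wait_β(b), subject to C_c(β;b,a′). There is one rule for each β with (β,γ′) ∈ T_c.

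An accepted word, with the ranks of Step 2, gives a fair run whose i-th step passes from position i to position i+1.

Conversely, the cur-tokens of a fair run give sequences γ_i and a_i. Put succ_c(i) = i+1 if γ_i declares 𝒮. If step i produces a wait-token that step j consumes, put succ_c(i) = j+1 ≥ i+2. This partial map is injective and moves forward, so its chains are the classes of a data word. By fairness it is undefined exactly where lastᶜ is declared. The rules guarantee the rest of (A1) and the inequalities of Step 2. ∎

## 3. From fair runs to closed walks

Fix a ranked net. A *lasso* is a nonempty finite run σ with rational ranks, from a configuration s to a configuration s′, such that:

- the marking of s is reachable in the underlying Petri net;
- s ⊆ s′ as multisets;
- every token of s′ equals an input of some step of σ.

Every token occurring in a lasso equals an input of σ, since it is either consumed or remains in s′.

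**Lemma 7.** There is a fair run if and only if there is a lasso.

*Proof.* A lasso uses finitely many ranks, so we may assume that they are natural numbers. Take a run of the underlying net that reaches the marking of s. Assign ranks to it backwards from s, giving the inputs of each step sufficiently large ranks. Then repeat σ forever, always consuming the oldest among equal tokens. Every token present from s onwards equals an input of σ, so this run is fair.

Conversely, let s₀, s₁, … be a fair run. Order tokens by p(a) ≤ p(b) when a ≤ b coordinatewise. This is a well-quasi-order.

Choose times t₀ < t₁ < … as follows. The tokens occurring at times ≥ t_i have finitely many minimal elements. By fairness we can choose t_{i+1} so that a copy of each minimal element, and every individual token of s_{t_i}, is consumed between t_i and t_{i+1}.

By Higman's lemma there are i < j and an injection ι from s_{t_i} to s_{t_j} with τ ≤ ι(τ) for all τ. Let σ be the segment between these times. Each token of s_{t_j} is an output of σ that σ does not consume. We may therefore lower these tokens without changing any input of σ.

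Lower each ι(τ) to τ. Lower every other token of s_{t_j} to an input of σ, which is possible by the choice of t_{i+1}. Embedding the finitely many ranks in ℚ gives a lasso. ∎

### Limits

For Π₀ ⊆ Π, let Reach(Π₀) be the set of reachable markings of the underlying net that vanish outside Π₀. Its downward closure is the set of markings below one of finitely many pairwise incomparable vectors in (ℕ∪{ω})^{Π₀}. Call these vectors the *limits* of Π₀. Let b be their largest finite entry, or 0 if there is none. Write I[n] for I with ω replaced by n.

We use the following known result. From a labelled Petri net with initial and final markings, one can compute a finite automaton for the subword closure of its language [10]. This can be done in Ackermann time [17, Section 6].

To compute the limits, make the rules silent and add a final phase. For each p ∈ Π₀ in turn, this phase removes tokens from p and emits one letter p per token. Accept when all places of Π are empty. If the resulting automaton has n states, then by pumping the limits are the maximal I ∈ {0,…,n−1,ω}^{Π₀} for which the word encoding I[n] is accepted.

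Every limit I has the following two properties.

- (L1) For every n, some marking in Reach(Π₀) equals I on the finite entries of I and is at least n elsewhere.
- (L2) If a sequence of rules using only places of Π₀ is firable from I and has effect Δ, then I+Δ lies below a limit.

For (L1), assume n > b and take M ∈ Reach(Π₀) above I[n]. A limit above M is above I, so it equals I. For (L2), fire the sequence from such an M, with n so large that the entries where I is ω end above b. A limit above M+Δ is then above I+Δ.

### The control graph

Fix Π₀ and a limit I. Let B be the set of places where I is finite, and let U = Π₀∖B.

The vertices of the *control graph* are the configurations on B, with rational ranks, that have at most b tokens per place. An edge consists of a source vertex and an instance of a rule using only places of Π₀, whose B-inputs are contained in the source. Its target is obtained by removing the B-inputs and adding the B-outputs, and must be a vertex.

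Let c₀ be a vertex with I(p) tokens in each p ∈ B. A *good walk* is a nonempty closed walk at c₀ such that:

- (G1) Each token on a place of U is produced at least as often as it is consumed.
- (G2) Each output of the walk, each token of c₀, and some token on each place of Π₀ is an input of some edge of the walk.

**Lemma 8.** There is a lasso if and only if there is a good walk for some Π₀, I and c₀.

*Proof.* Take a good walk. By (L1) there is a marking in Reach(Π₀) that agrees with I on B and is as large as we like on U. Turn it into a configuration s as follows. On B use c₀. On U put all U-inputs of the walk, with multiplicity, and fill up with further copies of inputs, which exist by (G2). The walk is firable from s, and (G1) and (G2) make it a lasso.

Conversely, take a lasso σ from s to s′, and let Π₀ be the set of its input places. All tokens of the lasso lie on Π₀. Choose a limit I above the marking of s. Add idle copies of inputs of σ to the configurations of the lasso so that s agrees with I on B.

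The underlying sequence of σ is firable from I and has effect Δ ≥ 0. By (L2) and incomparability, I+Δ = I, so Δ vanishes on B. Since s ⊆ s′, the two configurations have the same B-part c₀.

It remains to bound the intermediate B-parts. Let Δ′ be the effect of a prefix of σ. Applying (L2) to the prefix and then to the remaining suffix gives limits J and J′ with

I+Δ′ ≤ J and J+Δ−Δ′ ≤ J′.

Hence I = I+Δ ≤ J′, so J′ = I. Therefore J is finite on B, and I+Δ′ is at most b on B. Thus σ is a closed walk at c₀ in the control graph. The lasso conditions give (G1) and (G2). ∎

## 4. Cones over ordered atoms

### Setting

We now call rational ranks *atoms*. For finite A ⊆ ℚ, let Aut_A be the group of order automorphisms of ℚ that fix A pointwise.

An *object* is a finite expression built from atoms and fixed labels using tuples and finite formal sums. Coefficients of sums are not atoms. Write at(x) for the set of atoms in x. Automorphisms act on objects by renaming atoms. Since an increasing bijection between finite sets is unique, an object is determined by its orbit and its set of atoms.

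An *A-set* is a finite union of Aut_A-orbits of objects, given by representatives. A set is *orbit-finite* if it is an A-set for some A. Products of A-sets are A-sets, and an A-set is an A′-set for every finite A′ ⊇ A. In both cases the orbits are computed by listing order types of tuples.

Consequently an A-set has only finitely many Aut_A-invariant binary relations. We can list them, and test first-order properties such as being a total preorder, in elementary time.

For an A-set X, let ℚ[X] be the space of finite formal linear combinations of elements of X. For V ⊆ ℚ[X], let cone(V) be the set of finite nonnegative rational combinations of members of V. Theorem 3 says that, given X, an A-set V ⊆ ℚ[X] and u ∈ ℚ[X], one can decide whether u ∈ cone(V).

Pestov [18] proved that every continuous action of Aut(ℚ,<) on a nonempty compact Hausdorff space has a fixed point. The same follows for Aut_A, which is a finite power of that group. We use this in the following form.

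> **(FP)** Let Z be an Aut_A-invariant set of objects. Every nonempty, closed, Aut_A-invariant subset of the product space 2^Z has an Aut_A-invariant member.

The algorithmic use of Pestov's theorem goes back to [13].

### Signed averaging

A *signed measure on n-tuples* is a finite rational combination of strictly increasing n-tuples of atoms. Its *mass* is the sum of its coefficients. For J ⊆ {1,…,n}, its *marginal* α_J is obtained by projecting each tuple to the coordinates in J.

**Lemma 9.** For every n there is a signed measure α on n-tuples, of mass 1, such that α_J depends only on |J|.

For example, both one-coordinate marginals of (1,2)+(2,3)−(1,3) equal (2). The products of differences used below are the "cogs" familiar from [2, 19].

*Proof.* Call a signed measure β on j-tuples, j ≥ 1, *balanced* if all its proper marginals vanish.

*Claim.* If β is balanced and J ⊆ {1,…,n} has size j, there is a signed measure on n-tuples whose J-marginal is β and whose J′-marginal is zero whenever J′ does not contain J.

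After rescaling, the atoms of β are integers. For t ∈ ℤ^j put

Φ(t) = Σ_{x ≤ t} β(x),

where ≤ is coordinatewise. Then Φ(t) = 0 if some t_i is below all atoms of β. By balance, Φ(t) = 0 also whenever one of the conditions x_i ≤ t_i is redundant. This happens if t_i is above all atoms of β. It also happens if t_{i+1} ≤ t_i+1, because x_i < x_{i+1}.

So Φ has finite support, and taking differences in each coordinate gives

β = Σ_t Φ(t) · ([t₁]−[t₁+1]) ⊗ ⋯ ⊗ ([t_j]−[t_j+1]),

where [r] is the unit mass at r. In every nonzero term the closed intervals from t_i to t_i+1 are disjoint and increasing. Place the j factors in the coordinates J. Fill the other coordinates with fixed rationals before, between and after these intervals, so that all tuples are increasing. Summing out any coordinate of J now gives zero. This proves the claim.

Start with the unit mass at any n-tuple. Suppose that α has mass 1 and that its marginals on fewer than j coordinates depend only on the number of coordinates. For each J of size j, the measure α_{{1,…,j}} − α_J is then balanced. Add to α the lifts of all these measures given by the claim. The lift for J changes no other marginal on at most j coordinates. So all marginals on j coordinates now agree, and the lemma follows by induction on j. ∎

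For z ∈ ℚ[X], let π_A(z) be the finite-dimensional vector that lists, for each Aut_A-orbit of X, the sum of the coefficients of z on that orbit.

**Lemma 10.** If π_A(z) = 0, there are finitely many h_i ∈ Aut_A and rationals c_i with Σc_i = 1 and Σc_i h_i z = 0.

*Proof.* The set A cuts ℚ into open intervals, each isomorphic to ℚ. In each interval take the measure of Lemma 9, with n the number of atoms of z in that interval. Form the product of these measures.

Each point of its support prescribes increasing images for the atoms of z in every interval. Extend this prescription to some h_i ∈ Aut_A, and let c_i be the weight of the point. Then Σc_i = 1.

Let x ∈ X occur in z. The signed distribution of the set h_i(at(x)) depends only on at(x)∩A and on the number of atoms of x in each interval. An object is determined by its orbit and its atoms, so Σc_i h_i x depends only on the Aut_A-orbit of x. The coefficients of z sum to zero on every orbit, and the lemma follows. ∎

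### Proof of Theorem 3

Enlarge A so that it contains at(u), and add v₀ = −u to V. This does not change whether u ∈ cone(V). Write π_v for π_{A∪at(v)}.

**Lemma 11.** We have u ∉ cone(V) if and only if there is an Aut_A-invariant total preorder ⪯ on V such that

(∗) −π_v(v) ∉ cone{π_v(v′) : v′ ∈ V, v′ ⪯ v} for every v ∈ V with v ⪰ v₀.

*Proof.* Suppose u ∈ cone(V), and let ⪯ be any total preorder. Then zero is a combination, with positive coefficients, of finitely many members of V including v₀. Let v be a greatest one among them. Applying π_v to the combination contradicts (∗).

Now suppose u ∉ cone(V). By Zorn's lemma there is a maximal cone C ⊇ V with u ∉ C. We have C ∪ −C = ℚ[X]. Indeed, if neither z nor −z were in C, maximality would give u = c+rz = c′−r′z with c,c′ ∈ C and r,r′ > 0. Then (r+r′)u = r′c+rc′ ∈ C, a contradiction.

Thus the cones C with V ⊆ C, u ∉ C and C ∪ −C = ℚ[X] form a nonempty subset of 2^{ℚ[X]}. It is closed and invariant. By (FP) we may take C to be Aut_A-invariant.

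Define z ⪯ z′ when z′−z ∈ C. This is an invariant total preorder on ℚ[X], compatible with addition and nonnegative scaling. All members of V are ⪰ 0, and v₀ ≻ 0. We show that its restriction to V satisfies (∗).

Fix v ⪰ v₀, so that v ≻ 0, and put H = Aut_{A∪at(v)}. The subspace

N = {z : −nv ⪯ z ⪯ nv for some n ∈ ℕ}

is H-invariant. For z ∈ N define the real number

ℓ(z) = sup{r ∈ ℚ : rv ⪯ z}.

We have rv ⪯ z for rational r < ℓ(z) and, by totality, z ⪯ rv for rational r > ℓ(z). Adding such inequalities shows that ℓ is additive, hence ℚ-linear. It is H-invariant, ℓ(v) = 1, and ℓ(z) ≥ 0 whenever z ⪰ 0.

If (∗) failed at v, there would be a vector

z = v + Σλ_j v_j, with λ_j ≥ 0 and 0 ⪯ v_j ⪯ v,

such that π_v(z) = 0. Then z ∈ N and ℓ(z) ≥ 1. But Lemma 10, applied to A∪at(v), gives

0 = ℓ(Σc_i h_i z) = (Σc_i) ℓ(z) = ℓ(z),

a contradiction. ∎

To decide membership, list the invariant total preorders on V. For each, it suffices to test (∗) on one v from each orbit. The vector π_v(v′) depends only on the Aut_{A∪at(v)}-orbit of v′, so each test is a finite linear program. The whole procedure takes elementary time. This proves Theorem 3. ∎

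## 5. Deciding whether a good walk exists

Fix Π₀, I and c₀, and put A = at(c₀). The edges of the control graph form an A-set E. Let X be the disjoint union of the set of vertices and the set of tokens on U. For e ∈ E define the following vector of ℚ[X], in which each vertex is a single basis element:

δ(e) = target(e) − source(e) + (U-outputs of e) − (U-inputs of e).

Say that F ⊆ E *sustains* e if the following hold.

- (S1) F contains a possibly empty path from c₀ to the source of e.
- (S2) −δ(e) ∈ cone(δ(F) ∪ {−τ : τ is a token on U}).
- (S3) Each output of e, each token of c₀, and some token on each place of Π₀ is an input of an edge of F.

If F sustains e, then so does every superset of F, and so does some finite subset of F. Call F *self-sustaining* if it is finite and nonempty and sustains each of its members. The next lemma is the usual Euler argument for nonnegative cycles (compare [14]).

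**Lemma 12.** A good walk exists if and only if a self-sustaining set exists.

*Proof.* The edges of a good walk form a self-sustaining set.

Conversely, let F be self-sustaining. Add the relations (S2) for all e ∈ F and clear denominators. This gives positive integers n_e such that Σ_{e∈F} n_e δ(e) is a nonnegative combination of tokens on U.

The multigraph with n_e copies of each e therefore has equal indegree and outdegree at every vertex. By (S1) it is connected and contains c₀. An Euler circuit from c₀ satisfies (G1), and it satisfies (G2) by (S3). ∎

Since E is infinite, we also need a certificate for the absence of such a finite set.

**Lemma 13.** There is no self-sustaining set if and only if there is an Aut_A-invariant linear order ⪯ on E such that no e is sustained by {e′ : e′ ⪯ e}.

*Proof.* Given such an order, a nonempty finite set does not sustain its greatest element.

Conversely, suppose that there is no self-sustaining set. For every edge e and finite F that sustains e, consider the following constraint on linear orders of E: some member of F is strictly above e. Each constraint defines a closed subset of 2^{E×E}.

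Any finitely many of these constraints can be satisfied. Let S be the finite set of edges they mention. Some e ∈ S is not sustained by S. Put e on top, order S∖{e} recursively below it, and extend the result to E.

By compactness, the linear orders satisfying all constraints form a nonempty closed set. This set is invariant, so by (FP) it contains an invariant order. If {e′ : e′ ⪯ e} sustained e, a finite subset would do so too, violating a constraint. ∎

The criterion of Lemma 13 is decidable. There are finitely many invariant linear orders, and for each it suffices to test one edge e per orbit. Put A′ = A∪at(e). Then F = {e′ : e′ ⪯ e} is a computable A′-set, and the three conditions are tested as follows.

- For (S1), the vertices reachable from c₀ in at most n steps of F form a computable union of Aut_{A′}-orbits. There are finitely many orbits, so these sets stabilize.
- Condition (S2) is an instance of Theorem 3.
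- Condition (S3) is checked on representatives of the Aut_{A′}-orbits of F.

**Proof of Theorem 2 and of the upper bound in Theorem 1(a).** By Lemmas 6–8, nonemptiness of a GDA reduces to the existence of a good walk for some Π₀, I and c₀. There are finitely many choices of Π₀ and I, and finitely many choices of c₀ up to automorphism. Lemmas 12 and 13 decide each case. The limits are computed in Ackermann time, and the remaining work is elementary in the net and in b. This proves Theorem 2.

The translation in Lemma 5 is primitive recursive, so the upper bound on infinite words follows. On finite words, Lemma 5 gives a data automaton. Its emptiness reduces in elementary time to Petri net reachability [1], which is decidable in Ackermann time [17]. ∎

## 6. Lower bounds

Consider a counter machine whose transitions increment, decrement or zero-test a counter. We ask whether it can go from its initial state to its final state, starting and ending with all counters zero. This is undecidable for two counters. With arbitrarily many counters and no zero tests it is Ackermann-hard [6, 16].

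Use the transitions as letters, together with ▷, ◁ and #. Let inc_j, dec_j and zero_j denote the disjunctions of the corresponding letters for counter j. Define

𝖦θ = νy. θ ∧ (lastᵍ ∨ Xᵍy), 𝖧θ = νy. θ ∧ (firstᵍ ∨ Yᵍy).

Using 𝖦 and modalities, write a sentence ψ of the ν-fragment that says:

- The first letter is ▷, and its class successor carries ◁.
- Consecutive letters fit together, so that the word consists of ▷, a control path from the initial to the final state, ◁, and then only letters #.
- Every inc_j has a class successor satisfying dec_j, and every dec_j has a class predecessor satisfying inc_j.

In a finite or infinite model of ψ, the increments of each counter are matched bijectively with later decrements. The value of counter j at any point is the number of its matched pairs that straddle that point. Conversely, every accepting run admits such a matching.

Hence the machine has an accepting run exactly when ψ has a model in which no pair of a counter straddles a zero test of that counter. Without zero tests this proves Ackermann-hardness for the ν-fragment, which completes Theorem 1(a).

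To enforce the zero tests, use either of the sentences

χ = 𝖦 μx. ⋀_j (¬inc_j ∨ Xᶜ 𝖧(¬zero_j ∨ 𝖧x)),

χ′ = 𝖦 μx. ⋀_j (¬dec_j ∨ Yᶜ 𝖦(¬zero_j ∨ 𝖦x)).

Each has one μ-binder, with Mod equal to {Xᶜ,Yᵍ} and {Xᵍ,Yᶜ} respectively.

Consider χ in a model of ψ. If the pair starting at i straddles a zero test of its counter, then the body of the fixpoint at i requires x at i. So i is outside the least fixpoint and χ is false. If no pair straddles such a test, the body at each position requires x only at earlier positions, and χ is true by induction.

The argument for χ′ is symmetric. Its downward induction is valid on infinite words too, because there are finitely many decrements and the body is true at all other positions.

Thus each of ψ∧χ and ψ∧χ′ is satisfiable exactly when the machine has an accepting run. This proves Theorem 1(b). ∎

## 7. Proof of Theorem 4

**(a)** We use a cut-and-paste argument of the kind used for picture automata in [12].

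Fix k ≥ 2. A *block* has k positions carrying the data 1,…,k in this order, with its first position marked. It is either blank, or spells a string in {0,1}^k and is tagged "left" or "right".

For D,D′ ⊆ {0,1}^k, let w(D,D′) consist of a blank block, left blocks listing D, a blank *middle* block, right blocks listing D′, and a final blank block. For infinite words, repeat the final block forever.

A data automaton, independent of k, can select one left and one right block and check that in each class the selected positions carry the same bit. It accepts w(D,D′) exactly when D∩D′ ≠ ∅.

Suppose its language is definable, and let φ define the complement. Write D̄ = {0,1}^k∖D. For each D, fix a winning annotation of w(D,D̄) for φ. An *excursion* is a path between two vertices of the middle block whose interior is nonempty and lies to the left of that block. The *signature* of D consists of:

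- the annotation of the middle block;
- the set of triples (u,v,N) such that some excursion from u to v visits exactly the set N of nodes of φ.

There are 2^{O(k²)} signatures and 2^{2^k} sets D. So for large k, two distinct sets D₁ and D₂ have the same signature. We may assume D₁ ⊄ D₂.

Annotate w(D₁,D̄₂) with the first annotation up to the middle block and with the second from there on. This is an annotation, since neighbours lie in the same or adjacent blocks and the basic predicates are unchanged.

We check that it is winning. Whether an infinite path has an m-path as a suffix depends only on the set of nodes of φ it visits infinitely often. A path that eventually stays on one side has a suffix in one of the two original annotations. Any other path visits the middle block infinitely often. Start it at such a visit, and replace each excursion by an excursion of the second annotation with the same triple. The result is a path of the second annotation that visits the same nodes infinitely often. So there is no m-path.

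Hence w(D₁,D̄₂) satisfies φ although D₁∩D̄₂ ≠ ∅, a contradiction.

**(b)** For Θ ⊆ {0,1}\*, let w_Θ have the consecutive positions (u,0), (u,1), where u runs through {0,1}\* in length-lexicographic order. Choose the data so that succ_c(u,i) = (ui,0). Give (u,0) the letter a when u ∈ Θ, and give all other positions a second letter. The BR sentence

μx.νy. (a ∧ Xᶜx ∧ XᵍXᶜx) ∨ (¬a ∧ Xᶜy ∧ XᵍXᶜy)

holds in w_Θ exactly when every branch of the binary tree meets Θ finitely often. The set of these Θ is a standard complete coanalytic set, so it is not analytic.

For a data automaton, the set of Θ with w_Θ accepted is analytic, since acceptance asks for a labelling that satisfies a Borel condition.

For an alternation-free sentence this set is Borel. Such a sentence is obtained by substitution from formulas with only μ and formulas with only ν. Because the evaluation game is finitely branching, the truth of one of these at a position is an open, respectively closed, condition on the predicates it reads. ∎
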